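\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}
\newcommand{\fD}{\mathfrak D}\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}
\title[Quantum stochastic CP evolutions]{Quantum Stochastic Positive Evolutions:\\ An Elementary Construction and Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Belavkin's theorem on the characterization, construction and dilation of completely positive quantum stochastic flows with unbounded generators. The dilation is written down first, as an explicit product on coherent vectors, and the properties of the flow are obtained from it by ordinary differentiation. No quantum stochastic integration is used. Uniqueness is proved without a boundedness assumption. Two examples show which assertions of the original theorem need correction.
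\end{abstract}
\maketitle

\section*{Introduction}

A norm continuous semigroup of normal completely positive (CP) maps on $\cL(\cH)$ has a generator of Lindblad's form \cite{Li}. Belavkin \cite{B} extended this theory to flows driven by quantum noise,
\begin{equation}\label{qsde}
\dd\phi_t(B)=\phi_t(\lambda^\mu_\nu(B))\,\dd\Lambda^\nu_\mu,\qquad \phi_0(B)=B,
\end{equation}
allowing both $\lambda$ and $\phi_t$ to be unbounded. His main result has three parts. The generator of a CP flow has a Lindblad form, with coefficients $K,K_\bullet,L,L_\bullet$. Such coefficients define a minimal CP flow, which is subfiltering or contractive under the corresponding dissipativity condition. This flow is dilated by a cocycle in Fock space, and by a unitary Hudson--Parthasarathy (HP) cocycle \cite{HP} when the latter exists. These are Theorems \ref{T1}, \ref{T2} and \ref{T3} below.

The proof in \cite{B} uses non-adapted stochastic integrals in a Fock scale, their It\^o formula, and representations in spaces with indefinite metric. Its last part is a sketch. Bounded generators were treated by quantum stochastic calculus in \cite{LP,LW1,GLW,GLSW}, and the semigroup method of \cite{AK,LW2} applies to cocycles of bounded maps. We know of no other proof in the generality of \cite{B}.

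We reverse the order of the argument. On a coherent vector $f^\otimes$ the noise is only a parameter in the coefficients $K_t=K+K_\bullet f(t)$ and $L_t=L+L_\bullet f(t)$. If $S_{t,r}$ is the evolution generated by $-K_t$, the dilation is
\[
V_t(s_1,\dots,s_n)=S_{t,s_n}L_{s_n}\cdots S_{s_2,s_1}L_{s_1}S_{s_1,0},
\]
and $\phi_t(B)=V_t^*BV_t$ is visibly a CP cocycle. The equations for $\phi$ and $V$ follow by separating the first or the last point $s_j$. The main tools are the product rule, the Kolmogorov decomposition and the Banach--Steinhaus theorem. No result of \cite{B} is used.

The ingredients have earlier sources. The product above occurs as a recurrence at the end of \cite{B}. Without noise it is the jump expansion of the minimal semigroup of Feller and Davies \cite{Da,Ho}. Treating several coherent vectors as one matrix evolution is the idea of Accardi and Kozyrev \cite{AK}, developed in \cite{LW2}. Section 2 uses Schoenberg's base point argument, as do \cite{B} and Holevo's work on covariant form-generators \cite{Ho}. The two uniqueness arguments are Holmgren's duality and Mohari's comparison of powers \cite{Mo}, and the representation $\tau_t$ comes from Arveson's commutant lifting \cite{Ar}. Our contribution is to arrange these so that the stochastic analysis is not needed.

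Our statements depart from \cite{B} at three points.
\begin{enumerate}
\item The convergence assumption of \cite{B} is read locally uniformly in time. This is necessary for the flow to be weakly continuous.
\item The minimal flow always solves the integral form of \eqref{qsde}. The differential form, and the isometry of the dilation, can fail through explosion. We prove both when $V_t$ preserves the domain, which is the strong reading of assumption 3) in \cite[Sect.~5]{B}.
\item In \cite{B} a multiplicative flow $\tau$ on the nondemolition algebra $\cA$ is postulated as the solution of a Langevin equation. In general that solution does not intertwine as claimed. We instead construct $\tau_t$ from the commutation of $\phi_t$ with $\cA$, which is part of the definition of a flow in \cite{B}. We obtain $\tau_t$ on the subspace generated by the dilation, and do not extend it to the orthogonal complement.
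\end{enumerate}
The counterexamples for the last two points are in the Appendix.

\section{Completely positive flows on coherent vectors}

1. Let $\cH=\cH_0\supseteq\cH_1\supseteq\cdots$ be Hilbert spaces with increasing norms $\|\cdot\|_p$, and let the Fr\'echet space $\cD=\bigcap\cH_p$ be dense in each of them. We write $\cL(\cD)$ for the continuous operators on $\cD$, and $\cB(\cD)\supseteq\cL(\cH)$ for the continuous sesquilinear forms $\ip{\eta}{Y\zeta}$, linear in $\zeta$. Forms converge pointwise. A set of forms is \emph{bounded} if $|\ip{\eta}{Y\zeta}|\le C\|\eta\|_p\|\zeta\|_p$ with common $C,p$. By the Banach--Steinhaus theorem this is the same as pointwise boundedness.

A linear map on $\cB(\cD)$ is \emph{normal} if it is continuous on bounded sets. It then takes bounded sets to bounded sets. The w*-continuous maps of \cite{B}, extended to forms as they are there, are normal. Every form is the limit of a bounded net of finite rank operators from $\cL(\cH)$, obtained by compressing it with finite rank projections of $\cH_p$.

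For a Hilbert space $\mathcal N$ put $\cD[\mathcal N]=\bigcap\cH_p\otimes\mathcal N$. Continuous operators and forms on $\cD$ extend to $\cD[\mathcal N]$ by tensoring with the identity, with the same bounds, and we keep the same letters for them. For a vector $h$ in one factor of a tensor product, $h^*$ denotes the partial inner product with $h$.

\medskip
2. Let $\cE$ be the pre-Hilbert space of the noise, and let $\cF(\cE)$ be the Fock space over $L^2(\mathbb R_+;\cE)$, with vacuum $\delta_\emptyset$. The letters $f,g,h$ denote step functions of compact support. Time derivatives are taken away from their jumps. Coherent vectors satisfy $\ip{f^\otimes}{g^\otimes}=\exp\int\ip fg$, and $\fD$ is the span of the vectors $\eta\otimes f^\otimes$, $\eta\in\cD$. An adapted family of forms $\phi_t(B)$ on $\fD$, $B\in\cL(\cH)$, is given by
\[
\ip{\eta\otimes f^\otimes}{\phi_t(B)(\zeta\otimes g^\otimes)}
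=\ip{\eta}{\phi_t(f,B,g)\zeta}\exp\int_t^\infty\ip fg ,
\]
where $\phi_t(f,B,g)\in\cB(\cD)$ depends only on $f,g$ on $[0,t)$. It is a \emph{CP flow} if $[\phi_t(f_i,B_{ij},f_j)]\ge0$ whenever $[B_{ij}]\ge0$, and
\begin{equation}\label{coc}
\phi_{t+s}(f,B,g)=\phi_t\bigl(f,\phi_s(f(t+\cdot),B,g(t+\cdot)),g\bigr).
\end{equation}
The vacuum conditional expectation $\epsilon_t$ replaces $f,g$ by their restrictions to $[0,t)$. Put $R_t=\phi_t(I)$. The flow is \emph{subfiltering} if $\epsilon_t(R_s)\le R_t$ for $t\le s$, \emph{filtering} if equality holds (that is, $R$ is a martingale), and \emph{contractive} if $R_s\le R_t$ for $t\le s$.

On coherent vectors, \eqref{qsde} means
\begin{equation}\label{fwd}
\phi_t(f,B,g)=B+\int_0^t\phi_r\bigl(f,\gamma(f(r),B,g(r)),g\bigr)\,\dd r .
\end{equation}
Here the \emph{germ}
\[
\gamma(e,B,e')=\lambda^-_+(B)+e^*\lambda^\bullet_+(B)+\lambda^-_\bullet(B)e'+e^*\lambda^\bullet_\bullet(B)e'+\ip e{e'}B
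\]
is assumed to be a normal map of $\cB(\cD)$ for all $e,e'\in\cE$. A \emph{normal solution} is a family of normal maps $\phi_t(f,\cdot,g)$ of $\cB(\cD)$, continuous in $t$, satisfying \eqref{fwd} for all forms $B$. The \emph{defect} of the germ is
\[
\Delta(e,e')=\ip e{e'}I-\gamma(e,I,e').
\]
The two dissipativity conditions $\lambda^-_+(I)\le0$ and $\boldsymbol\lambda(I)\le0$ of \cite{B} are $\Delta(0,0)\ge0$ and $\Delta\ge0$. The latter means that $\Delta$ is a positive definite kernel.

\medskip
3. Let $\fa$ be an It\^o $\star$-algebra of quadruples $a=(a^\mu_\nu)$ over $\cE$, with the product $(aa')^\mu_\nu=a^\mu_\bullet a'^\bullet_\nu$. A quadruple is the same thing as a pair of affine maps
\[
a\cdot e=e+a^\bullet_\bullet e+a^\bullet_+,\qquad \alpha_a(e)=a^-_\bullet e+a^-_+ .
\]
For $a\circ a'=a+a'+aa'$ they compose by
\begin{equation}\label{comp}
(a\circ a')\cdot e=a\cdot(a'\cdot e),\qquad \alpha_{a\circ a'}(e)=\alpha_a(a'\cdot e)+\alpha_{a'}(e).
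\end{equation}
The Weyl operators are $W(t,a)f^\otimes=\exp\bigl(\int_0^t\alpha_a(f)\bigr)(a\cdot f)^\otimes$, where $f$ is altered only on $[0,t)$. They satisfy $W(t,a)^\dagger=W(t,a^\star)$. The germ \emph{commutes with} $\fa$ if
\begin{equation}\label{comm}
\gamma(e,B,a\cdot e')+\alpha_a(e')B=\gamma(a^\star\cdot e,B,e')+\overline{\alpha_{a^\star}(e)}B .
\end{equation}
This is the derivative at $t=0$ of $[\phi_t(B),W(t,a)]=0$. Written out, it is the condition $\lambda^\mu_\bullet(B)a^\bullet_\nu=a^\mu_\bullet\lambda^\bullet_\nu(B)$ of \cite{B}.

\section{The structure of the generators}

1. Rank one operators suffice to determine the form of the germ.

\begin{theorem}\label{T1}
Let $\phi$ be a CP flow with germ $\gamma$, so that for constant arguments $\phi_t(e,B,e')=B+t\gamma(e,B,e')+o(t)$, $B\in\cL(\cH)$. There are a Hilbert space $\cK$ and continuous operators
\[
K(e)=K+K_\bullet e:\cD\to\cD,\qquad L(e)=L+L_\bullet e:\cD\to\cD[\cK]
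\]
such that
\begin{equation}\label{lind}
\gamma(e,B,e')=L(e)^*BL(e')-K(e)^*B-BK(e').
\end{equation}
If $\phi$ is subfiltering then $\Delta(0,0)\ge0$, and if it is contractive then $\Delta\ge0$.
\end{theorem}

\begin{proof}
For triples $u=(x,e,\eta)\in\cH\times\cE\times\cD$ put
\[
m(u)=\ip x\eta,\qquad Q(u,u')=\ip{\eta}{\gamma(e,|x\rangle\langle x'|,e')\eta'},
\]
and extend $m$ and $Q$ to formal linear combinations of triples. The kernel $\ip{\eta}{\phi_t(e,|x\rangle\langle x'|,e')\eta'}$ is positive definite, and at $t=0$ it equals $\overline{m(u)}m(u')$. Its derivative $Q$ is therefore Hermitian, and positive on $\ker m$.

Let $\cK$ be the Hilbert space defined by $Q$ on $\ker m$. Fix a unit vector $\eta^0\in\cD$ and put $o=(\eta^0,0,\eta^0)$. Let $\ell(u)\in\cK$ be the class of $u-m(u)o$, and let $k(u)=\frac12Q(o,o)m(u)-Q(o,u)$. Expanding the inner product gives
\begin{equation}\label{Q}
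Q(u,u')=\ip{\ell(u)}{\ell(u')}-\overline{k(u)}m(u')-\overline{m(u)}k(u').
\end{equation}
Like $m$ and $Q(u',\cdot)$, the maps $k$ and $\ell$ are antilinear in $x$, affine in $e$ and linear in $\eta$.

Fix $e$ and $p$, and let $\|x\|_{-p}$ be the norm dual to $\|\cdot\|_p$. Since $\gamma$ preserves bounded sets, $|k(u)|\le C\|x\|_{-p}\|\eta\|_q$ for some $C,q$. Hence $k(u)=\ip x{K(e)\eta}$ with $K(e)\in\cL(\cD)$. The map $\varphi(Y)=\gamma(e,Y,e)+K(e)^*Y+YK(e)$ also preserves bounded sets. So for any finite family $x_j\in\cH$ that is orthonormal for $\|\cdot\|_{-p}$,
\[
\sum_j\|\ell(x_j,e,\eta)\|^2=\Bigl\langle\eta\Big|\varphi\Bigl(\sum_j|x_j\rangle\langle x_j|\Bigr)\eta\Bigr\rangle\le C'\|\eta\|_{q'}^2 .
\]
This Hilbert--Schmidt bound gives $\ell(u)=x^*L(e)\eta$, with $L(e)$ continuous into each $\cH_p\otimes\cK$. Now \eqref{Q} is \eqref{lind} for $B$ of rank one, and normality extends it to all forms.

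The last assertions follow by differentiating at $t=0$ the positive form $I-\phi_t(0,I,0)$, respectively the positive definite kernel $e^{t\ip e{e'}}I-\phi_t(e,I,e')$.
\end{proof}

2. Any representation \eqref{lind} gives \eqref{Q}, with $k(u)=\ip x{K(e)\eta}$ and $\ell(u)=x^*L(e)\eta$. Call it \emph{minimal} if the span $\cK^\circ$ of the vectors $\ell(u)$ is dense in $\cK$, and some combination $o$ of triples has $m(o)=1$, $\ell(o)=0$. The representation just constructed is minimal. Put
\[
G(h,e)=h^*L(e)-K(e)\in\cL(\cD),\qquad h\in\cK,\ e\in\cE .
\]

\begin{proposition}\label{P1}
Let \eqref{lind} be minimal and let $\gamma$ commute with $\fa$. There is a $\star$-representation $i$ of $\fa$ by quadruples over $\cK^\circ$ such that
\begin{equation}\label{G}
G(h,a\cdot e)+\alpha_a(e)=G(i(a^\star)\cdot h,e)+\overline{\alpha_{i(a^\star)}(h)},\qquad h\in\cK^\circ .
\end{equation}
\end{proposition}

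\begin{proof}
Put $au=(x,a\cdot e,\eta)$ and $\kappa_a(u)=k(au)-k(u)-\alpha_a(e)m(u)$, both extended linearly. By \eqref{Q}, condition \eqref{comm} for $B$ of rank one reads
\[
\ip{\ell(u)}{\ell(au')}-\overline{m(u)}\kappa_a(u')=\ip{\ell(a^\star u)}{\ell(u')}-\overline{\kappa_{a^\star}(u)}m(u').
\]
Let $b_a=\ell(ao)$ and $c_a=-\kappa_a(o)$. Taking $u=u'=o$ gives $c_a=\overline{c_{a^\star}}$. Taking $u=o$ then gives
\[
\kappa_a(u')=-\ip{b_{a^\star}}{\ell(u')}-c_am(u').
\]
Substituting this back, we get
\[
\ip{\ell(u)}{\ell(au')-m(u')b_a}=\ip{\ell(a^\star u)-m(u)b_{a^\star}}{\ell(u')} .
\]
Thus $\pi_a\ell(u)=\ell(au)-m(u)b_a$ defines an operator on $\cK^\circ$, with adjoint $\pi_{a^\star}$ there. Define
\[
i(a)\cdot h=\pi_ah+b_a,\qquad \alpha_{i(a)}(h)=\ip{b_{a^\star}}h+c_a .
\]
Then $i(a^\star)=i(a)^\star$, and \eqref{G} is the combination of the formulas for $\ell(au)$ and $\kappa_a(u)$.

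Every $h\in\cK^\circ$ is $\ell(u)$ for some $u$ with $m(u)=1$, and then $i(a)\cdot h=\ell(au)$ and $\alpha_{i(a)}(h)=-\kappa_a(u)$. So $i$ is linear in $a$. It is multiplicative, because \eqref{comp} gives $(a\circ a')u=a(a'u)$ and $\kappa_{a\circ a'}(u)=\kappa_a(a'u)+\kappa_{a'}(u)$.
\end{proof}

\section{Construction of the flows}

1. Let $\gamma$ be any germ of the form \eqref{lind}. Our first assumption is:
\begin{itemize}
\item[(A)] Each $-K(e)$ generates a strongly continuous semigroup on $\cD$.
\end{itemize}
Such semigroups are locally equicontinuous. For a step function $f$ put $K_t=K(f(t))$ and $L_t=L(f(t))$. Finite products of the semigroups give an evolution $S_{t,r}$, $r\le t$, with $\partial_tS_{t,r}=-K_tS_{t,r}$ and $\partial_rS_{t,r}=S_{t,r}K_r$. For $\sigma=\{s_1<\dots<s_n\}\subset[r,t)$ define
\begin{equation}\label{V}
V^f_{t,r}(\sigma)=S_{t,s_n}L_{s_n}\cdots S_{s_2,s_1}L_{s_1}S_{s_1,r}:\cD\to\cD[\cK^{\otimes n}],
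\end{equation}
with $V^f_{t,r}(\emptyset)=S_{t,r}$. We realize $\cF(\cK)$ as the space of square integrable functions $\sigma\mapsto\chi(\sigma)\in\cK^{\otimes|\sigma|}$, where $\dd\sigma=\dd s_1\cdots\dd s_n$ is summed over $n$. Then $h^\otimes(\sigma)=\bigotimes_{s\in\sigma}h(s)$. We set $V^f_{t,r}(\sigma)=0$ unless $\sigma\subset[r,t)$. The second assumption is:
\begin{itemize}
\item[(B)] For all $f$ and $T$ there are $C,q$ such that
\[
\int\|V^f_{t,r}(\sigma)\eta\|^2\,\dd\sigma\le C\|\eta\|_q^2,\qquad r\le t\le T .
\]
\end{itemize}
We call $V$ \emph{regular} if (B) holds with every norm $\|\cdot\|_p$ on the left.

Condition (A) is the coherent form of the first two assumptions of \cite[Sect.~4]{B}. Condition (B) is the third, the continuity of the form $R_t$, locally uniformly in $t$. For a bounded germ one takes $\cD=\cH$. Then (A) and regularity are automatic, since the term with $|\sigma|=n$ is at most $C^{n+1}\|\eta\|^2/n!$.

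Define $V_t:\fD\to\cH\otimes\cF(\cK)\otimes\cF(\cE)$ and the flow $\phi$ by
\begin{equation}\label{phi}
V_t(\eta\otimes f^\otimes)=V^f_{t,0}\eta\otimes(f1_{[t,\infty)})^\otimes,\qquad \phi_t(B)=V_t^*BV_t .
\end{equation}
Since $\|V_t\psi\|^2=\ip\psi{R_t\psi}$, both extend to any completion of $\fD$ on which $R_t$ is continuous, in particular to the Fock scale of \cite{B}.

\medskip
2. Fix $f_1,\dots,f_m$. Replace $\cD$ by $\cD^m$, and replace $K_t,L_t,S,V$ by the diagonal matrices of the operators belonging to the $f_j$. For a form $Y$ on $\cD^m$ put
\[
\gamma_t(Y)=L_t^*YL_t-K_t^*Y-YK_t,\qquad
\Phi^n_{r,t}(Y)=\int_{|\sigma|=n}V_{t,r}(\sigma)^*YV_{t,r}(\sigma)\,\dd\sigma .
\]
Let $\Phi_{r,t}=\sum_n\Phi^n_{r,t}$, and omit the index $r$ when $r=0$. The entries of $\Phi_t(Y)$ are $\phi_t(f_i,Y_{ij},f_j)$. The series is the multiple stochastic integral of \cite{B}, evaluated on coherent vectors. It defines $\phi_t$ on every form for which it converges absolutely, and for $Y\ge0$ it always has values in $[0,\infty]$.

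Separating the first or the last point of $\sigma$ gives
\begin{align}
\Phi^{n+1}_{r,t}(Y)&=\int_r^tS_{s,r}^*L_s^*\,\Phi^n_{s,t}(Y)\,L_sS_{s,r}\,\dd s\label{first}\\
&=\int_r^t\Phi^n_{r,s}(L_s^*S_{t,s}^*YS_{t,s}L_s)\,\dd s .\label{last}
\end{align}
Differentiating \eqref{last}, and putting $\Phi^{-1}=0$, we get
\begin{equation}\label{sector}
\partial_t\Phi^n_t(Y)=\Phi^{n-1}_t(L_t^*YL_t)-\Phi^n_t(K_t^*Y+YK_t).
\end{equation}
The integral form of \eqref{qsde}, from which the minimal solution is constructed in \cite{B}, is
\begin{equation}\label{mild}
\Phi_t(Y)=S_{t,0}^*YS_{t,0}+\int_0^t\Phi_s(L_s^*S_{t,s}^*YS_{t,s}L_s)\,\dd s .
\end{equation}

\begin{theorem}\label{T2}
Under \textup{(A)} and \textup{(B)}, formula \eqref{phi} defines a CP flow with the following properties.
\begin{itemize}
\item[(a)] It solves \eqref{mild}. It is minimal: any $[0,\infty]$-valued solution $\Psi$ of \eqref{mild} on positive forms satisfies $\Psi_t(Y)\ge\Phi_t(Y)$.
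\item[(b)] Every normal solution of \eqref{fwd} coincides with $\phi$ on $\cL(\cH)$, and so is CP. If $V$ is regular, then $\phi$ is a normal solution.
\item[(c)] If $\Delta(0,0)\ge0$, the flow is subfiltering. If $\Delta\ge0$, it is contractive, and \textup{(B)} follows from \textup{(A)}.
\item[(d)] Let $V$ be regular, or let all $L(e)$ be bounded on $\cH$. If $\Delta(0,0)=0$, the flow is filtering. If $\Delta=0$, then $\phi_t(I)=I$.
\end{itemize}
\end{theorem}

\begin{proof}
Complete positivity is clear from \eqref{phi}. For $\sigma\subset[r,s)$ and $\sigma'\subset[s,t)$,
\begin{equation}\label{Vcoc}
V_{t,r}(\sigma\cup\sigma')=V_{t,s}(\sigma')V_{s,r}(\sigma),
\end{equation}
so Fubini's theorem gives \eqref{coc}.

(a) Summing \eqref{last} over $n$ gives \eqref{mild}. Suppose that $\Psi_t(Y)\ge\sum_{k<n}\Phi^k_t(Y)$ for all $t$ and all $Y\ge0$, as is true for $n=0$. Inserting this in the integrand of \eqref{mild} and using \eqref{last} gives the same inequality for $n+1$.

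(b) In the regular case, integrate \eqref{sector} and sum over $n$ by dominated convergence. This gives \eqref{fwd}. Each $\Phi_t$ is normal because $V_{t,0}$ is continuous into every $\cH_p^m\otimes\cF(\cK)$.

For uniqueness, fix $t$ and $B\in\cL(\cH^m)$. By (B) the forms $Y_r=\Phi_{r,t}(B)$, $r\le t$, are bounded, and by \eqref{first}
\[
Y_r=S_{t,r}^*BS_{t,r}+\int_r^tS_{s,r}^*L_s^*Y_sL_sS_{s,r}\,\dd s .
\]
Hence their difference quotients are bounded, and $\partial_rY_r=-\gamma_r(Y_r)$.

Let $\Psi$ be the matrix map of a normal solution, and put $\rho_r(Y)=\ip\eta{\Psi_r(Y)\zeta}$. By the Banach--Steinhaus theorem the functionals $\rho_r$, $r\le t$, are uniformly bounded on each bounded set of forms. By \eqref{fwd} they are then uniformly Lipschitz in $r$ on such a set. So $\rho_r(Y_r)$ is Lipschitz, and
\[
\frac{\rho_{r+\varepsilon}(Y_{r+\varepsilon})-\rho_r(Y_r)}{\varepsilon}
=\rho_r\Bigl(\frac{Y_{r+\varepsilon}-Y_r}\varepsilon\Bigr)+\frac{(\rho_{r+\varepsilon}-\rho_r)(Y_r)}\varepsilon+O(\varepsilon).
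\]
By normality the right side tends to $-\rho_r(\gamma_r(Y_r))+\rho_r(\gamma_r(Y_r))=0$. Thus $\rho_t(B)=\rho_0(Y_0)$, that is, $\Psi_t(B)=\Phi_t(B)$.

(c) Consider the forms on $\cD^m$
\[
\Pi_t=\Bigl[I\exp\int_t^\infty\ip{f_i}{f_j}\Bigr],\qquad
\Delta_t=\Bigl[\Delta(f_i(t),f_j(t))\exp\int_t^\infty\ip{f_i}{f_j}\Bigr].
\]
The first is positive, and $\ip\psi{R_t\psi}=\ip\eta{\Phi_t(\Pi_t)\eta}$ for $\psi=\sum\eta_j\otimes f_j^\otimes$. By the definition of the defect, $\partial_t\Pi_t=-\gamma_t(\Pi_t)-\Delta_t$. Therefore the sum of the equations \eqref{sector} telescopes:
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\sum_{k\le n}\Phi^k_t(\Pi_t)=-\sum_{k\le n}\Phi^k_t(\Delta_t)-\Phi^n_t(L_t^*\Pi_tL_t).
\end{equation}
If $\Delta\ge0$, then $\Delta_t\ge0$ by the Schur product theorem. So every partial sum decreases in $t$, and hence so does $R_t$. This argument does not use (B). Applied to the shifts of $f$, it proves (B) with $q=0$ and $C=\exp\int\|f\|^2$.

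If only $\Delta(0,0)\ge0$, take $m=1$ and $f_1=0$ to get $P_s:=\phi_s(0,I,0)\le I$. By \eqref{coc},
\begin{equation}\label{mart}
\epsilon_t(R_{t+s})=\phi_t(P_s)\le\phi_t(I)=R_t .
\end{equation}

(d) When $\Delta_t=0$, integration of \eqref{energy} gives
\[
\Pi_0-\sum_{k\le n}\Phi^k_t(\Pi_t)=\int_0^t\Phi^n_s(L_s^*\Pi_sL_s)\,\dd s .
\]
Evaluated at $\eta$, the right sides have a sum over $n$ of at most $C\int_0^t\|V_{s,0}\eta\|_p^2\,\dd s$ for some $p$, and $p=0$ will do if the $L(e)$ are bounded. Under either hypothesis this is finite, so the right sides tend to zero. Thus $\Delta=0$ gives $R_t=I$. Likewise $\Delta(0,0)=0$ gives $P_s=I$, and hence equality in \eqref{mart}.
\end{proof}

\section{Dilation of the flows}

1. Both the intertwining relation and the unitary dilation follow from the next proposition, in which (A) and (B) are assumed.

\begin{proposition}\label{P2}
Fix $t,f$ and a $\cK$-valued step function $h$. The operators
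\[
X_r(z)=((\bar zh)^\otimes)^*V^f_{t,r}:\cD\to\cH,\qquad 0\le r\le t,\ z\in\mathbb C,
\]
are the only family that is weakly continuous in $r$, weakly entire in $z$, equicontinuous for bounded $z$, and satisfies weakly
\begin{equation}\label{X}
\partial_rX_r(z)=-X_r(z)\,G(\bar zh(r),f(r)),\qquad X_t(z)=I .
\end{equation}
\end{proposition}

\begin{proof}
For a family with the stated regularity, \eqref{X} is equivalent to
\[
X_r(z)=S_{t,r}+z\int_r^tX_s(z)\,h(s)^*L_sS_{s,r}\,\dd s .
\]
In one direction differentiate $X_s(z)S_{s,r}$ in $s$, and in the other differentiate the integral in $r$. The given family is entire and equicontinuous by (B). It satisfies the integral equation, and so is continuous in $r$, as one sees by separating the first point of $\sigma$. Conversely, the integral equation determines each Taylor coefficient in $z$ from the preceding one.
\end{proof}

2. We absorb the defect into an additional channel. In the \emph{subfiltering case} $\Delta(0,0)\ge0$, factor $\Delta(0,0)=N^*N$ with $N:\cD\to\cK_0$, and put $N(e)=N$. In the \emph{contractive case} $\Delta\ge0$, take a Kolmogorov decomposition $\Delta(e,e')=N(e)^*N(e')$. Otherwise take $\cK_0=0$. The operators $N(e)$ are continuous and affine in $e$. With a unit vector $\eta^0\in\cD$, put
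\[
\tilde\cK=\cK\oplus\cK_0,\qquad \tilde L(e)\eta=L(e)\eta\oplus(\eta^0\otimes N(e)\eta).
\]
The defect of $(K,\tilde L)$ vanishes at $(0,0)$ in the subfiltering case. In the contractive case it vanishes identically, which means
\begin{equation}\label{unit}
\tilde L^*\tilde L=K+K^*,\qquad \tilde L^*\tilde L_\bullet=K_\bullet,\qquad \tilde L_\bullet^*\tilde L_\bullet=I .
\end{equation}

Let $\tilde V$ be built from $(K,\tilde L)$ by \eqref{V} and \eqref{phi}. As in \cite{B}, we assume that (B) holds for $\tilde V$. In the contractive case this is automatic, by Theorem \ref{T2}(c). Let $I_t$ be the decreasing family of projections in $\cF(\tilde\cK)$ onto the vectors with no $\cK_0$-quanta in $[0,t)$. By \eqref{V},
\[
I_t\tilde V_t=V_t .
\]

We write $W^a_t$ for the possibly unbounded operator $W(t,i(a))$ acting on the factor $\cF(\cK)$. It is defined as the adjoint of $W(t,i(a^\star))$ on the span of the vectors $\zeta\otimes h^\otimes\otimes g^\otimes$, where $\zeta\in\cH$ and $h$ is $\cK^\circ$-valued. It commutes with $\cL(\cH)$.

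The HP equation of \cite{B}, on $\cH\otimes\cF(\tilde\cK)\otimes\cF(\cE)$, is
\begin{equation}\label{HP}
\begin{split}
\dd U_t=\bigl(&\tilde L\,\dd\Lambda^+_\circ+J\,\dd\Lambda^\bullet_\circ+J^*\dd\Lambda^\circ_\bullet-JJ^*\dd\Lambda^\circ_\circ-\dd\Lambda^\bullet_\bullet\\
&-\tilde L^*J\,\dd\Lambda^\bullet_--\tilde L^*(I-JJ^*)\,\dd\Lambda^\circ_--K\,\dd t\bigr)U_t .
\end{split}
\end{equation}
Here $\circ$ refers to $\tilde\cK$ and $\bullet$ to $\cE$, and $J:\cH\otimes\cE\to\cH\otimes\tilde\cK$ is an isometry. In the contractive case $J=\tilde L_\bullet$. We shall use only the coherent matrix elements of \eqref{HP} at $t=0$, applied to $\eta\in\cD$ and understood weakly in $\cH$.

\begin{theorem}\label{T3}
Let the germ commute with $\fa$, and let it have a minimal representation \eqref{lind} satisfying the assumptions above.
\begin{itemize}
\item[(i)] The operators $V_t$ and $\tilde V_t$ are cocycles, and
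\[
\phi_t(B)=\tilde V_t^*(B\otimes I_t)\tilde V_t,\qquad V_tW(t,a)=W^a_tV_t .
\]
\item[(ii)] Let $\cA\subseteq\cL(\cD)$ and $\cB\subseteq\cL(\cH)$ be unital $*$-algebras such that $\phi_t(\cB)$ commutes with $\cA$. On the span of $\cB V_t\fD$ there is a unital $*$-representation $\tau_t$ of $\cA$ with
\[
V_tA=\tau_t(A)V_t,\qquad[\tau_t(A),W^a_t]=0,\qquad[\tau_t(A),B]=0\quad(B\in\cB).
\]
\item[(iii)] Suppose that $\tilde V$ is regular, or that all $\tilde L(e)$ are bounded, or that $U$ exists as in \textup{(iv)}. Then $\tilde V_t^*\tilde V_t$ is a martingale in the subfiltering case, and $\tilde V_t$ is isometric in the contractive case.
\item[(iv)] Let $U$ be a weakly continuous unitary cocycle solving \eqref{HP}. Let $\psi=\eta\otimes\delta_\emptyset$ in the subfiltering case, and let $\psi\in\fD$ be arbitrary in the contractive case. Write $\hat\psi$ for $\psi$ tensored with the vacuum of $\cF(\tilde\cK)$. Then $U_t\hat\psi=\tilde V_t\psi$, and for $A,B$ as in \textup{(ii)}
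\begin{equation}\label{dil}
\ip\psi{\phi_t(B)AW(t,a)\psi}=\ip{U_t\hat\psi}{W^a_t\tau_t(A)BI_tU_t\hat\psi}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(i) The cocycle identity is \eqref{Vcoc}, and the first formula follows from $I_t\tilde V_t=V_t$. For a $\cK^\circ$-valued $h$ put
\[
X_r(z)=\exp\Bigl(\int_r^t\bigl[\,\overline{\alpha_{i(a^\star)}(\bar zh)}-\alpha_a(f)\bigr]\Bigr)\,\bigl((i(a^\star)\cdot\bar zh)^\otimes\bigr)^*V^f_{t,r}.
\]
This family is entire in $z$ and equicontinuous for bounded $z$. By Proposition \ref{P2} and \eqref{G}, it satisfies \eqref{X} with $a\cdot f$ in place of $f$. Uniqueness gives $X_0(1)=(h^\otimes)^*V^{a\cdot f}_{t,0}$. After multiplication by $\exp\int_0^t\alpha_a(f)$, this is the intertwining relation tested on $h^\otimes$.

(ii) For $B,B'\in\cB$ and $\psi,\psi'\in\fD$,
\[
\ip{B'V_t\psi'}{BV_tA\psi}=\ip{\psi'}{\phi_t(B'^*B)A\psi}=\ip{B'V_tA^\dagger\psi'}{BV_t\psi}.
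\]
Hence $\tau_t(A)BV_t\psi=BV_tA\psi$ defines a linear operator on the span, with adjoint $\tau_t(A^\dagger)$ there. By its definition $\tau_t$ is multiplicative and commutes with $\cB$. By (i), both $W^a_t\tau_t(A)$ and $\tau_t(A)W^a_t$ send $BV_t\psi$ to $BV_tAW(t,a)\psi$.

(iv) Let $U_{t,r}(h,g,f)\in\cL(\cH)$ be the matrix element of the cocycle on $[r,t)$, between the outgoing vector $h^\otimes\otimes g^\otimes$ and the incoming vector $\delta_\emptyset\otimes f^\otimes$. These operators multiply over adjacent intervals. For constant $h,g,f$ they form a weakly continuous, hence strongly continuous, semigroup, whose weak and strong generators coincide. By \eqref{HP} the generator acts on $\cD$ as
\[
\ip gf+\bigl[h^*(\tilde L+Jf)-\ip gf-\tilde L^*Jf-K\bigr].
\]
This equals $h^*\tilde L(f)-K(f)$ when $f=0$, and by \eqref{unit} for all $f$ in the contractive case. So $U_{t,r}(\bar zh,g,f)$ satisfies \eqref{X} for $(K,\tilde L)$. It is entire in $z$, and bounded for bounded $z$. Proposition \ref{P2} gives
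\[
U_{t,0}(h,g,f)=(h^\otimes)^*\tilde V^f_{t,0}
\]
for all $h$ and $g$, which says that $U_t\hat\psi=\tilde V_t\psi$. By (i) and (ii), the right side of \eqref{dil} is now $\ip{V_t\psi}{BV_tAW(t,a)\psi}$, which is the left side.

(iii) Under either of the first two hypotheses, apply Theorem \ref{T2}(d) to $(K,\tilde L)$. Under the third, (iv) gives $\|\tilde V_t\psi\|=\|\psi\|$ for the vectors $\psi$ considered there. In the contractive case this is the isometry. In the subfiltering case it says that $P_s=I$ for $(K,\tilde L)$, which gives equality in \eqref{mart}.
\end{proof}

\section{Appendix}

1. The non-explosion hypotheses in Theorems \ref{T2} and \ref{T3} cannot be dropped. Consider the pure birth process, a standard example (cf.\ \cite{Da}). Let $\cD$ be the rapidly decreasing sequences in $\cH=\ell^2(\mathbb N)$, with basis $\xi_n$, $n\ge1$. Put
\[
\cE=0,\qquad\cK=\mathbb C,\qquad L\xi_n=n\xi_{n+1},\qquad K\xi_n=\tfrac12n^2\xi_n .
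\]
Then $\gamma(I)=0$, and (A) and (B) hold. By \eqref{V}, $\ip{\xi_n}{\phi_t(I)\xi_n}$ is the probability that a sum of independent exponential variables with rates $n^2,(n+1)^2,\dots$ exceeds $t$. This probability is positive, and it is at most $t^{-1}\sum_{k\ge n}k^{-2}$. So $\phi_t(I)$ is not a scalar for $t>0$.

Three things follow. Equation \eqref{fwd} fails for $B=I$. The dilation $\tilde V=V$ is not isometric, although $\Delta=0$. Finally, $\gamma(I)$ commutes with every operator while $\phi_t(I)$ does not, so the hypothesis of Theorem \ref{T3}(ii) cannot be replaced by the same condition on the germ alone.

\medskip
2. The representations $\tau_t$ need not solve the Langevin equation of \cite{B}. Let $\cH=\cE=\cK=\mathbb C^2$, with basis $\xi_1,\xi_2$, and let $\cA=\cL(\cH)$, $\cB=\mathbb CI$. For unitaries $u_1,u_2$ put
\[
K(e)=0,\qquad L(e)\eta=e_1u_1\eta\otimes\xi_1+e_2u_2\eta\otimes\xi_2 .
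\]
Then $V_t$ transfers the quanta in $[0,t)$ unitarily from the input to the output. When they have types $k_1,\dots,k_n$ in order of time, it acts on $\cH$ by $u_{k_n}\cdots u_{k_1}$. On this sector $V_tA=\tau_t(A)V_t$ forces
\[
\tau_t=\operatorname{Ad}u_{k_n}\circ\dots\circ\operatorname{Ad}u_{k_1}.
\]
The equation $\dd\tau_t(A)=\sum_k\tau_t(u_kAu_k^*-A)\,\dd\Lambda^k_k$, like the cocycle rule \eqref{coc}, composes these maps in the opposite order. The two differ whenever $\operatorname{Ad}u_1$ and $\operatorname{Ad}u_2$ do not commute.

\end{document}
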